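\documentclass[11pt,fleqn]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bigO}{\mathcal O}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ins}{{\rm in}}
\newcommand{\out}{{\rm out}}
\newcommand{\KG}{\mathbb K^{\rm GUE}}

\begin{document}
\title{An elementary proof of universality at the birth of a cut}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the spectrum of a unitary random matrix ensemble is about to acquire a new interval, the first eigenvalues to arrive there behave like those of a finite Gaussian Unitary Ensemble (GUE). Claeys proved this, and described the passage from $k$ to $k+1$ eigenvalues, by Riemann-Hilbert analysis. We give a short proof of both results, with the same error terms, which uses no asymptotics of orthogonal polynomials. Cauchy's formula and one explicit polynomial reduce the correlation kernel to a matrix of fixed size, and this matrix is almost diagonal. The proof also allows singular points in the original interval of the spectrum.
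\end{abstract}

\section{Introduction}

Let $V$ be a real analytic function on $\R$ with
\begin{equation}\label{growth}
\lim_{x\to\pm\infty}\frac{V(x)}{\log(1+x^2)}=+\infty .
\end{equation}
For $t>0$, give the $n\times n$ Hermitian matrices $H$ the probability measure proportional to $\exp(-\frac nt\Tr V(H))\,dH$. Their eigenvalues then form a determinantal process with kernel
\begin{equation}\label{kernel}
K_{n,t}(x,y)=e^{-\frac{n}{2t}(V(x)+V(y))}\sum_{k=0}^{n-1}p_k(x)p_k(y),
\end{equation}
where $p_0,p_1,\dots$ are the orthonormal polynomials for the weight $e^{-nV/t}$.

At $t=1$ the eigenvalues are asymptotically distributed according to the equilibrium measure $\rho$ of $V$. Write $U(z)=\int\log|z-y|\,d\rho(y)$. The measure $\rho$ is characterized \cite{SaTo} by the existence of a constant $\ell$ such that
\begin{equation}\label{variational}
E:=V+\ell-2U\quad\text{satisfies}\quad E\geq0\ \text{ on }\R,\qquad E=0\ \text{ on }\supp\rho .
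\end{equation}
By \cite{DKM}, there is a real analytic function $q_V$ on $\R$ such that $\rho$ has density $\frac1\pi\sqrt{\max(-q_V,0)}$ and
\begin{equation}\label{Eq}
E'(x)^2=4q_V(x)\qquad\text{for }x\in\R\setminus\supp\rho .
\end{equation}
A zero of $E$ outside $\supp\rho$ is called a singular exterior point. Zeros of $q_V$ in the interior of $\supp\rho$ have order $4m$, and those at its endpoints have order $4m+1$; for $m\geq1$ these are the singular interior points and singular edge points \cite{DKMVZ}. In particular, when $\supp\rho=[a,b]$,
\begin{equation}\label{density}
d\rho(x)=\tfrac1\pi\,h(x)\sqrt{(b-x)(x-a)}\,dx,\qquad x\in[a,b],
\end{equation}
with $h$ analytic near $[a,b]$ and nonnegative on it. These classical facts about $\rho$ are all that we take from the literature on random matrices.

\medskip

As $t$ increases through $1$, a singular exterior point opens into a new interval of the spectrum. Eynard \cite{Eynard} predicted that the first eigenvalues in this interval are governed by a matrix model of finite size. Proofs were found independently by Claeys \cite{Claeys}, Mo \cite{Mo}, and Bertola and Lee \cite{BL}. The last two papers also treat more degenerate exterior points, and \cite{BL} computes correction terms and locates the zeros of the orthogonal polynomials. All three apply the Deift/Zhou steepest descent method to a Riemann-Hilbert problem. This calls for an outer parametrix, Airy parametrices at the edges, and a further parametrix at the exterior point, whose matching degenerates each time an eigenvalue is added.

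Other methods have been applied to related questions. For $\beta$-ensembles at $t=1$, Fan, Guionnet, Song, and Wang \cite{FGSW} use expansions of partition functions to decide whether the exterior point attracts an eigenvalue. Planar analogues are studied in \cite{AC,AJ}.

Our purpose is to derive the results of \cite{Claeys} directly from the fact that (\ref{kernel}) is a reproducing kernel.

\subsection{Statement of results}

Let $H_j$ be the Hermite polynomials, orthonormal for $e^{-u^2}$, and let $\psi_j(u)=H_j(u)e^{-u^2/2}$. The kernel of the $k\times k$ GUE is
\begin{equation}\label{GUE}
\KG(u,v;k)=\sum_{j=0}^{k-1}\psi_j(u)\psi_j(v)
=\sqrt{\frac k2}\;\frac{\psi_k(u)\psi_{k-1}(v)-\psi_k(v)\psi_{k-1}(u)}{u-v},
\end{equation}
with the convention that it vanishes for $k=0$. We fix $M>0$ and consider the double scaling limit
\begin{equation}\label{scaling}
n\to\infty,\qquad |t-1|\leq M\frac{\log n}{n}.
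\end{equation}

\begin{theorem}\label{thm1}
Let $V$ be real analytic and satisfy (\ref{growth}). Suppose that $\supp\rho=[a,b]$, that $x^*>b$ is the only singular exterior point, and that the zero of $q_V$ at $x^*$ is double. Put
\begin{equation}\label{sc}
s=2(t-1)\frac{n}{\log n}\int_b^{x^*}\frac{dx}{\sqrt{(x-a)(x-b)}},\qquad c=\sqrt{q_V''(x^*)/2},
\end{equation}
and
\begin{equation}\label{rescaled}
\mathcal K_{n,t}(u,v)=\frac1{\sqrt{cn}}\,K_{n,t}\Big(x^*+\frac u{\sqrt{cn}},\,x^*+\frac v{\sqrt{cn}}\Big).
\end{equation}
Then, in the limit (\ref{scaling}),
\begin{equation}\label{limit}
\lim\mathcal K_{n,t}(u,v)=
\begin{cases}
\KG(u,v;k)&\text{if }k-\frac12<s<k+\frac12,\ k\geq1,\\
0&\text{if }s<\frac12,
\end{cases}
\end{equation}
uniformly for $u,v$ in compact sets and for $s$ bounded away from $\frac12,\frac32,\frac52,\dots$
\end{theorem}

The second theorem holds across the half-integers as well.

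\begin{theorem}\label{thm2}
Under the hypotheses of Theorem \ref{thm1}, the following estimates hold in the limit (\ref{scaling}), uniformly in $s$ and for $u,v$ in compact sets. If $s<0$, then $\mathcal K_{n,t}(u,v)=\bigO(n^{s-1/2})$. If $k\leq s\leq k+1$ for an integer $k\geq0$, then
\begin{equation}\label{expansion}
\mathcal K_{n,t}(u,v)=\lambda_{n,t}^-\KG(u,v;k)+\lambda_{n,t}^+\KG(u,v;k+1)+\bigO\Big(\frac{\log n}{n^{1/2}}\Big).
\end{equation}
Here $\lambda_{n,t}^\pm\in(0,1)$ do not depend on $u,v$, and for some constant $C$,
\begin{equation}\label{odds}
\lambda_{n,t}^++\lambda_{n,t}^-=1,\qquad
C^{-1}n^{s-k-1/2}\leq\frac{\lambda_{n,t}^+}{\lambda_{n,t}^-}\leq C\,n^{s-k-1/2}.
\end{equation}
In particular $\lambda_{n,t}^+=\bigO(n^{s-k-1/2})$ and $\lambda_{n,t}^-=\bigO(n^{k+1/2-s})$.
\end{theorem}

\begin{remark}
These statements contain the two theorems of \cite{Claeys}. That paper also excludes singular interior and edge points, which we do not need to do, and it gives only upper bounds for $\lambda^\pm_{n,t}$. We do not recover the finer information in \cite{BL}, such as the explicit form of the transition.
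\end{remark}

\subsection{Outline for the rest of the paper}

The idea is to compare two contributions to the norm of a suitably normalized polynomial. Its $j$-th Taylor coefficient at $x^*$ costs an amount of order $1$ on $[a,b]$, and an amount of order $n^{s-j-1/2}$ near $x^*$. The function $\psi_j$ appears in the limiting kernel precisely when the second cost dominates.

Section \ref{sec2} introduces the normalization. Section \ref{sec3} turns the comparison into a formula for the kernel in terms of a matrix of fixed size. It relies on one polynomial, which is constructed in Section \ref{sec4}. The theorems are proved in Section \ref{sec5}.

\medskip

Several ingredients have a history. Lubinsky \cite{Lub}, and Levin and Lubinsky \cite{LL} for varying weights, proved bulk universality from the extremal property of reproducing kernels. Finite matrices describe the effect of exterior point masses on such kernels in \cite{BPSS}. The measure used in (\ref{G}) is the first order approximation in $t$ to the equilibrium measure that appears in \cite{Claeys,Mo}, and working with the critical measure throughout is in the spirit of \cite{BL}. Lemma \ref{cauchy} is a weighted Bernstein-Walsh inequality. Discretizing a potential at quantiles is a standard device in weighted approximation \cite{SaTo,Totik}. We control its error with Koksma's inequality \cite{KN} and a change of variables of the kind Shcherbina \cite{Shch} used for $\beta$-ensembles. Each estimate is proved below.

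\section{The equilibrium measure and the weight}\label{sec2}

The statements are unaffected by an increasing affine change of variable and by adding a constant to $V$. We therefore take $[a,b]=[-1,1]$ and $\ell=0$. From now on (\ref{scaling}) holds and $n$ is large. Constants, including those implied by $\bigO$ and $\asymp$, depend only on $V$ and $M$. We set
\[
N=\frac nt,\qquad \epsilon=\frac1{\sqrt{cn}},\qquad\delta=\frac{\log n}{\sqrt n},
\]
so that $n-N=\bigO(\log n)$.

Let $\omega$ be the arcsine law on $[-1,1]$, let $\Phi(z)=z+\sqrt{z^2-1}$ with the branch for which $|\Phi|\geq1$, and let
\begin{equation}\label{gamma}
\gamma(z)=\log|\Phi(z)|=\log2+\int\log|z-y|\,d\omega(y).
\end{equation}
The function $\gamma$ vanishes on $[-1,1]$, and $\gamma(x^*)$ is the integral in (\ref{sc}). Both $U$ and $\gamma$ are continuous on $\C$ and equal $\log(1+|z|)+\bigO(1)$ there. Define
\begin{equation}\label{G}
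G(z)=2^{n-N}z^n\exp\int\log\Big(1-\frac yz\Big)\,d\big(N\rho+(n-N)\omega\big)(y).
\end{equation}
This function is analytic and zero-free in $\C\setminus[-1,1]$, positive on $(1,\infty)$, and of exact order $z^n$ at infinity. Its modulus $|G|=e^{NU+(n-N)\gamma}$ extends to a positive continuous function on $\C$. Dividing polynomials by $G$ replaces the weight $e^{-NV}$ by
\begin{equation}\label{w}
w=|G|^2e^{-NV}=e^{-NE+2(n-N)\gamma},\qquad\text{with } w=1\text{ on }[-1,1].
\end{equation}

By (\ref{variational}) and (\ref{Eq}), $E(x)=c(x-x^*)^2+\bigO(|x-x^*|^3)$ near $x^*$. Fix $r>0$ so small that the disk $B=\{|z-x^*|\leq2r\}$ misses $[-1,1]$, and that $E(x)\geq\frac c2(x-x^*)^2$ on $I=[x^*-r,x^*+r]$.

\begin{lemma}\label{weight}
We have $w\leq C$ on $\R\setminus I$. For $x=x^*+\epsilon u\in I$,
\begin{equation}\label{wlocal}
n^{-s/2}\sqrt{w(x)}=e^{-u^2/2}+\bigO(\delta e^{-u^2/7}).
\end{equation}
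\end{lemma}

\begin{proof}
Just outside an endpoint where $q_V$ vanishes to order $\kappa$, (\ref{Eq}) gives $E\asymp(|x|-1)^{1+\kappa/2}\asymp\gamma^{\kappa+2}$. Moreover $E>0$ off $[-1,1]\cup\{x^*\}$, and $E/\gamma\to\infty$ at infinity. Hence $E\geq C^{-1}\min(\gamma,\gamma^p)$ on $\R\setminus I$ for some fixed $p\geq 1$. Where $\gamma\leq1/\log n$, (\ref{w}) gives $w\leq C$ at once. At the other points of $\R\setminus I$ we have $NE\geq C^{-1}N(\log n)^{1-p}\gamma\geq2(n-N)\gamma$, so $w\leq1$.

For $x\in I$,
\[
2(n-N)\gamma(x)=\tfrac st\log n+\bigO(\delta|u|)=s\log n+\bigO(\delta(1+|u|)).
\]
Also $NE(x)=u^2+\bigO(\delta(1+|u|^3))$ and $NE(x)\geq u^2/(2t)$. So the logarithm of the left side of (\ref{wlocal}) equals $-u^2/2+\bigO(\delta(1+|u|^3))$, and is at most $C-u^2/6$. Now use $|e^\alpha-e^\beta|\leq|\alpha-\beta|e^{\max(\alpha,\beta)}$.
\end{proof}

\section{Reduction to a matrix of fixed size}\label{sec3}

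Let $\mathcal P_n$ be the space of real polynomials of degree less than $n$. For $P\in\mathcal P_n$ we write $F=P/G$ and
\[
\|P\|^2=\int_\R P^2e^{-NV}dx=\int_I|F|^2w\,dx+\int_{\R\setminus I}|F|^2w\,dx=:\|P\|_\ins^2+\|P\|_\out^2 .
\]

\subsection{The norm away from $x^*$}

\begin{lemma}\label{cauchy}
For $P\in\mathcal P_n$ and $z\in B$ we have $|F(z)|\leq C\|P\|_\out$.
\end{lemma}

\begin{proof}
The function $F$ is analytic off $[-1,1]$ and vanishes at infinity, and $|F|$ is continuous on $\C$. Apply Cauchy's formula on a contour around $[-1,1]$ and let the contour shrink to the interval. This gives
\[
|F(z)|\leq\frac1\pi\int_{-1}^1\frac{|F(x)|}{|x-z|}\,dx .
\]
Since $w=1$ on $[-1,1]$, the Cauchy-Schwarz inequality finishes the proof.
\end{proof}

This lemma will be enough when $t<1$. \emph{In the rest of this section and in Section \ref{sec4} we assume $t\geq1$}, that is, $s\geq0$. Fix an integer $J$, depending only on $V$ and $M$, such that $J\geq s+1$ throughout (\ref{scaling}). The following proposition, proved in Section \ref{sec4}, shows that Lemma \ref{cauchy} is sharp with $J$ degrees to spare.

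\begin{proposition}\label{propR}
There is a real polynomial $R$ of degree $n-J$ such that
\[
|R(x)|\leq C(1+|x|)^{-J}|G(x)|\quad\text{on }\R,\qquad |R(z)|\geq C^{-1}|G(z)|\quad\text{on }B.
\]
\end{proposition}

Expand the Taylor polynomial of $F$ at $x^*$, of degree less than $J$, as
\begin{equation}\label{taylor}
\sum_{j=0}^{J-1}\eta_j\,e_j(x),\qquad e_j(x)=\epsilon^jH_j\Big(\frac{x-x^*}\epsilon\Big).
\end{equation}
This defines a linear map $P\mapsto\eta(P)\in\R^J$. As $n\to\infty$, $e_j$ tends to a nonzero multiple of $(x-x^*)^j$. Therefore $|\eta|$ is comparable to the largest modulus of the first $J$ Taylor coefficients. We write $\mathbf 1$ for the $J\times J$ identity matrix.

\begin{lemma}\label{lemA}
The map $P\mapsto\eta(P)$ is onto, and
\[
\min\{\|P\|_\out^2:\ P\in\mathcal P_n,\ \eta(P)=\eta\}=\eta^TA\eta
\]
for a symmetric matrix $A=A_{n,t}$ with $C^{-1}\mathbf 1\leq A\leq C\mathbf 1$.
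\end{lemma}

\begin{proof}
Given $\eta$, let $Q=\sum\eta_je_j$. The function $QG/R$ is analytic and $\bigO(|\eta|)$ on $B$. So its Taylor polynomial $\widetilde Q$ at $x^*$, of degree less than $J$, has real coefficients of size $\bigO(|\eta|)$. Then $P=R\widetilde Q$ lies in $\mathcal P_n$, has $\eta(P)=\eta$, and satisfies $|F(x)|\leq C|\eta|/(1+|x|)$ on $\R$. As $w\leq C$ off $I$, we obtain $\|P\|_\out\leq C|\eta|$.

Conversely, Lemma \ref{cauchy} and Cauchy's estimates give $|\eta(P)|\leq C\|P\|_\out$ for every $P$. Finally, the minimizer is the element of the fiber that is orthogonal to $\{P:\eta(P)=0\}$ for $\|\cdot\|_\out$. It depends linearly on $\eta$, so the minimum is a quadratic form.
\end{proof}

\subsection{The norm and the kernel near $x^*$}

Put $\psi=(\psi_0,\dots,\psi_{J-1})^T$ and
\begin{equation}\label{D}
d_j=n^{s/2}\epsilon^{j+1/2},\qquad D=\operatorname{diag}(d_0,\dots,d_{J-1}),\qquad X=D(A+D^2)^{-1}D .
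\end{equation}
Note that $d_j^2\asymp n^{s-j-1/2}$ for $0\leq j\leq J$, and that $0\leq X\leq\mathbf 1$.

\begin{proposition}\label{propK}
For $|u|,|v|\leq r/\epsilon$ we have $\mathcal K_{n,t}(u,v)=\psi(u)^TX\psi(v)+\bigO(\delta)$.
\end{proposition}

\begin{proof}
For $P\in\mathcal P_n$ and $x=x^*+\epsilon u\in I$, let
\[
f_P(u)=\epsilon^{1/2}P(x)e^{-NV(x)/2}=\epsilon^{1/2}F(x)\sqrt{w(x)},\qquad
\|P\|_*^2=|D\eta|^2+\|P\|_\out^2,
\]
where $\eta=\eta(P)$. Lemma \ref{cauchy} bounds the Taylor remainder of $F$ on $I$, and so
\[
\epsilon^{1/2}n^{s/2}F(x)=\sum_{j=0}^{J-1}d_j\eta_jH_j(u)+\bigO\big(d_J|u|^J\|P\|_\out\big).
\]
By the choice of $J$ we have $d_J=\bigO(\delta)$. Multiplying by (\ref{wlocal}) yields
\begin{equation}\label{fP}
f_P(u)=\psi(u)^TD\eta+\bigO\big(\delta e^{-u^2/8}\|P\|_*\big),\qquad|u|\leq r/\epsilon .
\end{equation}
Take the $L^2$ norm over $|u|\leq r/\epsilon$. On the left we get $\|P\|_\ins$. The $\psi_j$ are orthonormal on $\R$ and have exponentially small mass outside this range. Hence $\|P\|_\ins=|D\eta|+\bigO(\delta\|P\|_*)$, and therefore
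\begin{equation}\label{norms}
\|P\|=(1+\bigO(\delta))\,\|P\|_* .
\end{equation}

Now consider the linear functionals $\Lambda_\pm(P)=f_P(u)\pm f_P(v)$ on $(\mathcal P_n,\|\cdot\|)$. Since $p_0,\dots,p_{n-1}$ is an orthonormal basis, $\|\Lambda_\pm\|^2=\sum_k\Lambda_\pm(p_k)^2$. By (\ref{kernel}) and (\ref{rescaled}),
\begin{equation}\label{polar}
4\,\mathcal K_{n,t}(u,v)=\|\Lambda_+\|^2-\|\Lambda_-\|^2 .
\end{equation}
Let $\alpha_\pm=\psi(u)\pm\psi(v)$. By Lemma \ref{lemA}, the least value of $\|P\|_*^2$ for given $\eta$ is $\eta^T(A+D^2)\eta$. Thus
\[
\sup_{P\neq0}\frac{(\alpha_\pm^TD\eta(P))^2}{\|P\|_*^2}
=\sup_{\eta\neq0}\frac{(\alpha_\pm^TD\eta)^2}{\eta^T(A+D^2)\eta}
=\alpha_\pm^TX\alpha_\pm ,
\]
and this quantity is bounded. From (\ref{fP}) and (\ref{norms}) it follows that $\|\Lambda_\pm\|^2=\alpha_\pm^TX\alpha_\pm+\bigO(\delta)$. Substituting in (\ref{polar}) gives the result.
\end{proof}

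\section{Construction of the polynomial $R$}\label{sec4}

The main factor of $R$ has its zeros at quantiles of $\rho$. Near finitely many points this factor may be too large, and we repair it with a polynomial of fixed degree. A Chebyshev polynomial accounts for the remaining $\bigO(\log n)$ zeros. Recall that the Chebyshev polynomials are $T_l=\frac12(\Phi^l+\Phi^{-l})$.

\subsection{Discretization of the equilibrium measure}

Let $\theta(x)=\pi\rho([x,1])$, which decreases strictly from $\pi$ to $0$ on $[-1,1]$. For $m\geq1$ define
\[
\Pi_m(z)=\prod_{j=1}^m(z-x_j),\qquad\text{where }\theta(x_j)=\frac{(j-\frac12)\pi}m .
\]

\begin{lemma}\label{discrete}
There is a real polynomial $S$, independent of $m$, such that for all $m\geq1$
\[
|S\,\Pi_m|\leq C(1+|x|)^{\deg S}e^{mU}\quad\text{on }\R,\qquad|S\,\Pi_m|\geq C^{-1}e^{mU}\quad\text{on }B .
\]
\end{lemma}

\begin{proof}
Let $\nu=\sum_j\delta_{x_j}-m\rho$, so that
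\[
\log|\Pi_m(z)|-mU(z)=\int\log|z-y|\,d\nu(y).
\]
The measure $\nu$ has total mass zero, and $|\nu([y,1])|\leq\frac12$ for all $y$. Integration by parts gives Koksma's inequality
\begin{equation}\label{koksma}
\Big|\int f\,d\nu\Big|\leq\frac12\int_{-1}^1|f'(y)|\,dy,\qquad f\in C^1[-1,1].
\end{equation}
In particular,
\begin{equation}\label{off}
\big|\log|\Pi_m(z)|-mU(z)\big|\leq\frac12\int_{-1}^1\frac{dy}{|z-y|},\qquad z\in\C\setminus[-1,1].
\end{equation}
The right side is bounded on $B$, and equals $\frac12\log\frac{|z|+1}{|z|-1}$ for real $z$.

On $[-1,1]$ we pass to the variable $\tau=\cos\theta$. The map $\tau$ is strictly increasing. It sends $\rho$ to $\omega$, and the $x_j$ to the zeros of $T_m$. By (\ref{gamma}), for $x\in[-1,1]$,
\begin{equation}\label{cheb}
\int\log|\tau(x)-\tau(y)|\,d\nu(y)=\log|2^{1-m}T_m(\tau(x))|+m\log2\leq\log2 .
\end{equation}
It remains to estimate the integral against $\nu$ of $\log\Delta(x,\cdot)$, where
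\[
\Delta(x,y)=\frac{\tau(x)-\tau(y)}{x-y}=\int_0^1\tau'\big((1-\sigma)x+\sigma y\big)\,d\sigma .
\]

By (\ref{density}), $\theta$ is analytic on $(-1,1)$, while $\theta^2$ extends analytically past $1$ and $(\pi-\theta)^2$ past $-1$. So $\tau$ is analytic on all of $[-1,1]$. The set $Z$ of zeros of $\tau'=h\sqrt{1-x^2}\sin\theta$ in $[-1,1]$ is finite and contains $\pm1$. We claim that
\begin{equation}\label{logder}
|\partial_y\log\Delta(x,y)|\leq C\sum_{\zeta\in Z}\frac1{|x-\zeta|+|y-\zeta|},\qquad x,y\in[-1,1],\ x\notin Z.
\end{equation}
The function $\Delta$ is smooth on $[-1,1]^2$ and positive except at the points $(\zeta,\zeta)$ with $\zeta\in Z$, so it is enough to work near one of these. Let $\kappa\geq1$ be the order of the zero of $\tau'$ at $\zeta$, and let $\xi=\max(|x-\zeta|,|y-\zeta|)$. At least a quarter of the segment from $x$ to $y$ lies at distance at least $\xi/2$ from $\zeta$. Hence $\Delta\geq C^{-1}\xi^\kappa$. Differentiating under the integral gives $|\partial_y\Delta|\leq C\xi^{\kappa-1}$, and (\ref{logder}) follows.

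The integral over $y\in[-1,1]$ of the $\zeta$-term of the sum in (\ref{logder}) is at most $2\log(4/|x-\zeta|)$. We now write $\log|x-y|=\log|\tau(x)-\tau(y)|-\log\Delta(x,y)$, and apply (\ref{cheb}) to the first term and (\ref{koksma}) to the second. For some integer $L\geq1$ independent of $m$, this gives
\begin{equation}\label{on}
|\Pi_m(x)|\,e^{-mU(x)}\leq2\prod_{\zeta\in Z}\Big(\frac4{|x-\zeta|}\Big)^L,\qquad x\in[-1,1]\setminus Z .
\end{equation}
Take $S(x)=\prod_{\zeta\in Z}(x-\zeta)^L$. It has no zeros in $B$, and it cancels the singularities in both (\ref{off}) and (\ref{on}).
\end{proof}

\subsection{Proof of Proposition \ref{propR}}

Since $t\geq1$, we have $N\leq n$. We may therefore define
\[
R=S\,\Pi_m\,T_l,\qquad m=\lfloor N\rfloor-J-\deg S,\qquad l=n-\lfloor N\rfloor\geq0,
\]
and $R$ has degree $n-J$. Write
\[
\frac{|R|}{|G|}=\frac{|S\,\Pi_m|}{e^{mU}}\cdot\frac{|T_l|}{e^{l\gamma}}\cdot e^{-(J+\deg S)U+(N-\lfloor N\rfloor)(\gamma-U)} .
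\]
The first factor is estimated in Lemma \ref{discrete}. The second equals $\frac12|1+\Phi^{-2l}|$. It is at most $1$ everywhere, and on $B$ it is at least $\frac12(1-|\Phi|^{-2})\geq C^{-1}$. The third is comparable to $(1+|z|)^{-J-\deg S}$ on $\C$. Both inequalities of the proposition follow. \qed

\section{Universality of the correlation kernel}\label{sec5}

We prove Theorem \ref{thm2} first, and obtain Theorem \ref{thm1} from it.

\subsection{Proof of Theorem \ref{thm2}}

Suppose that $s<0$. For $x\in I$, Lemma \ref{cauchy} and (\ref{wlocal}) give
\[
K_{n,t}(x,x)=w(x)\sup_{P\neq0}\frac{F(x)^2}{\|P\|^2}\leq Cw(x)\leq Cn^s .
\]
As $K_{n,t}(x,y)^2\leq K_{n,t}(x,x)K_{n,t}(y,y)$, we get $\mathcal K_{n,t}(u,v)=\bigO(n^{s-1/2})$.

Now let $k\leq s\leq k+1$ with $k\geq0$, and note that $k<J$. By Proposition \ref{propK}, we only have to estimate the entries of the symmetric matrix $X$. The matrix
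\[
DXD^{-1}=D^2(A+D^2)^{-1}=\mathbf 1-A(A+D^2)^{-1}
\]
is bounded, because $A$ and $A^{-1}$ are. Its $(i,j)$ entry is $d_iX_{ij}/d_j$. Hence, for $i<j$,
\begin{equation}\label{offdiag}
X_{ij}=X_{ji}=\bigO(d_j/d_i)=\bigO(n^{-1/2}).
\end{equation}
For the diagonal entries, invert the inequalities $C^{-1}\mathbf 1+D^2\leq A+D^2\leq C\mathbf 1+D^2$. This gives
\begin{equation}\label{diag}
\frac{d_j^2}{C+d_j^2}\leq X_{jj}\leq\frac{d_j^2}{C^{-1}+d_j^2},
\qquad\text{and so}\qquad
\frac{X_{jj}}{1-X_{jj}}\asymp n^{s-j-1/2}.
\end{equation}
Thus $X_{jj}=1+\bigO(n^{-1/2})$ for $j<k$, and $X_{jj}=\bigO(n^{-1/2})$ for $j>k$. Proposition \ref{propK} becomes
\[
\mathcal K_{n,t}(u,v)=\sum_{j=0}^{k-1}\psi_j(u)\psi_j(v)+X_{kk}\,\psi_k(u)\psi_k(v)+\bigO(\delta).
\]
This is (\ref{expansion}) with $\lambda_{n,t}^+=X_{kk}$ and $\lambda_{n,t}^-=1-X_{kk}$, and (\ref{odds}) is the case $j=k$ of (\ref{diag}). \qed

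\subsection{Proof of Theorem \ref{thm1}}

For $s<0$ the rescaled kernel tends to zero by Theorem \ref{thm2}. For $s\geq0$, apply that theorem with $k=\lfloor s\rfloor$, and suppose that $|s-k-\frac12|\geq\beta$ for a fixed $\beta>0$. By (\ref{odds}), $\lambda_{n,t}^+=\bigO(n^{-\beta})$ if $s<k+\frac12$, and $\lambda_{n,t}^-=\bigO(n^{-\beta})$ if $s>k+\frac12$. In both cases the only term of (\ref{expansion}) that survives is the GUE kernel whose size is the integer nearest to $s$. This proves (\ref{limit}). \qed

\end{document}
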